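\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Integral extremal quasimodular forms of arbitrary depth]{A depth-independent weight bound for normalized extremal quasimodular forms with integral Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the weight of a normalized extremal quasimodular form of positive depth on $SL_{2}(\Z)$ with integral Fourier coefficients is bounded by an effective absolute constant. Thus such forms exist for only finitely many pairs of weight and depth, and there are none of large depth. More precisely, the vanishing order of any integral quasimodular form of weight $w$ and depth at most $r$ with leading coefficient $1$ falls short of the dimension of the space by at least $(1/42-o(1))w$, uniformly in $r\ge1$. The constant $1/42$ is optimal. The proof uses the Taylor coefficients of a theta quotient and a B\'ezout inequality to describe integral quasimodular forms modulo primes smaller than the weight.
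\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For even $k\ge2$, let
\begin{align*}
E_{k} = 1 - \frac{2k}{B_{k}} \sum_{n=1}^{\infty} \Bigl( \sum_{d\mid n} d^{k-1} \Bigr) q^{n} \quad (q=e^{2\pi i\tau})
\end{align*}
be the Eisenstein series on $SL_{2}(\Z)$, where $B_{k}$ denotes the Bernoulli number, and put $\Delta=(E_{4}^{3}-E_{6}^{2})/1728$. The series $E_{2},E_{4},E_{6}$ are algebraically independent. A polynomial in them that is homogeneous of weight $w$ is called a quasimodular form of weight $w$, and its degree in $E_{2}$ is called its depth. We write $QM_{w}^{(r)}$ for the space of such forms of depth at most $r$, so that $M_{w}=QM_{w}^{(0)}$ is the space of modular forms, and we put
\begin{align*}
\delta(w,r) = \dim_{\mathbb{C}} QM_{w}^{(r)} = \sum_{i=0}^{r} \dim_{\mathbb{C}} M_{w-2i}.
\end{align*}
The order of a power series $f$ at $q=0$ is denoted by $\nu(f)$. The following notion is due to Kaneko and Koike \cite{KK}.

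\begin{definition}
A quasimodular form $f$ of weight $w$ and depth $r$ is extremal if $\nu(f)=\delta(w,r)-1$. It is normalized if its first nonzero Fourier coefficient is $1$.
\end{definition}

For $r\le4$, Pellarin \cite{Pel} and Grabner \cite{Gra} showed that there is exactly one normalized extremal form $G_{w}^{(r)}$ whenever there are forms of weight $w$ and depth $r$. We shall not need existence or uniqueness in higher depth.

For $r\ge1$, denote by $\mathcal{E}_{r}$ the set of all $w$ for which $\Z[\![q]\!]$ contains a normalized extremal form of weight $w$ and depth $r$. Pellarin \cite[Conj.~3.9]{Pel} conjectured that integrality occurs in infinitely many weights if $r\le4$, and in finitely many weights for each $r\ge5$. Kaminaka and Kato \cite{KaKa} disproved the first half. They showed that $\mathcal{E}_{2}=\{4,8\}$, $\mathcal{E}_{3}=\{6\}$, $\mathcal{E}_{4}=\emptyset$, and left 22 candidates in depth $1$. Nakaya \cite[Thm.~1]{Nak} proved that all of them occur:
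\begin{align*}
\mathcal{E}_{1} = \{2,6,8,10,12,14,16,18,20,22,24,28,30,32,34,38,54,58,68,80,114,118\}.
\end{align*}
These results rest on explicit modular differential equations, which are special to depth at most $4$. Our main theorem removes the restriction on the depth.

\begin{theorem} \label{thm:main}
There is an effectively computable absolute constant $w_{0}$ such that $w<w_{0}$ for all $r\ge1$ and all $w\in\mathcal{E}_{r}$. In particular, there are only finitely many pairs $(w,r)$ with $w\in\mathcal{E}_{r}$, and $\mathcal{E}_{r}=\emptyset$ for all $r\ge w_{0}/2$.
\end{theorem}

In fact integrality fails well before the extremal vanishing order is reached, and it fails at many primes.

\begin{theorem} \label{thm:sharp}
The following statements hold with an absolute constant $c>0$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is an effectively computable $w_{0}(\varepsilon)$ with the following property. Let $w\ge w_{0}(\varepsilon)$ and $r\ge1$, and let $f=q^{N}+O(q^{N+1})\in QM_{w}^{(r)}$ have rational Fourier coefficients. If
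\begin{align}
N \ge \delta(w,r) - \Bigl( \frac{1}{42}-\varepsilon \Bigr) w, \label{eq:hyp}
\end{align}
then at least $w^{c}$ primes greater than $w^{c}$ occur in the denominators of these coefficients.
\item The constant $1/42$ cannot be increased. For infinitely many $w$ there is a form $q^{N}+O(q^{N+1})\in QM_{w}^{(1)}\cap\Z[\![q]\!]$ with $N\ge w/7=\delta(w,1)-w/42-1$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} follows by taking $N=\delta(w,r)-1$ and noting that the depth is at most half the weight. Pellarin states his conjecture for the normalized element of $QM_{w}^{(r)}$ of maximal vanishing order. That order is at least $\delta(w,r)-1$, so Theorem~\ref{thm:sharp} proves the second half of the conjecture as stated, with a bound independent of $r$. It also shows that the common denominator of the coefficients of a normalized extremal form of large weight and any positive depth is at least $\exp(w^{c})$. The dependence of this denominator on the weight and the depth is asked about in \cite[\S5]{Nak}. In depth~$1$, the theorem says that the vanishing order $w/6+O(1)$ of $G_{w}^{(1)}$ must be lowered to $w/7+o(w)$ before a normalized form can be integral.

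Let us describe the method. If $f=q^{N}+\cdots$ is $p$-integral, then its reduction modulo $p$ has order $N$, so we look for orders that cannot occur modulo $p$. The difficulty is that the $p$-integral quasimodular forms form a ring much larger than $\Z_{p}[E_{2},E_{4},E_{6}]$. It contains $(E_{2}E_{p-1}-E_{p+1})/p$, for example. (See \cite[\S4.2]{BY} for a conjectural description of the integral forms, and \cite{Cra} for Sturm bounds.) Suppose that the depth $r$ and the number $k=w-r$ are comparable to $p^{a}$ and $p^{b}$, and put $Q=p^{a+b}$. We show that, up to a unit, $f$ is congruent to a polynomial in $E_{4}$, $E_{6}$ and $E_{2}^{Q}$ of weight at most about $p^{a}k+p^{b}r$. The operator $U_{Q}$ then produces a form of very small weight and of order about $N/Q$. In the small space some order is missed for reasons of dimension, and we choose $a$, $b$ and $p$ so as to hit it.

Sections \ref{sec:modp} to \ref{sec:proof} lead to Theorem \ref{thm:sharp}~(1). Section \ref{sec:modp} contains a B\'ezout inequality for the reductions of two quasimodular forms, and Section \ref{sec:theta} supplies the auxiliary forms to which it is applied. The resulting description of $f$ modulo $p$ is given in Section \ref{sec:orders}, and the primes are chosen in Section \ref{sec:proof}. In Section \ref{sec:opt} we deduce Theorem~\ref{thm:sharp}~(2) from Nakaya's hypergeometric formula. Section \ref{sec:further} states what remains open.

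\section{Reductions of a quasimodular form as a polynomial in $E_{2}$} \label{sec:modp}

In Sections \ref{sec:modp} to \ref{sec:orders} we fix a prime $p\ge5$. Let $\F$ be an algebraic closure of $\F_{p}$, let $\cO$ be its ring of Witt vectors, and put $K=\cO[1/p]$. Quasimodular forms are now homogeneous elements of $K[E_{2},E_{4},E_{6}]\subset K[\![q]\!]$. We call a form integral if it lies in $\cO[\![q]\!]$, and a bar denotes the reduction of a $q$-expansion modulo $p$. Let
\begin{align*}
\cS=\cO[E_{4},E_{6}]/(p)=\bigoplus_{\kappa}\cS_{\kappa},
\end{align*}
a polynomial ring over $\F$ graded by the weight. We use the following results of Swinnerton-Dyer and Serre; see \cite[\S3]{SwD} for (a) and (b), and \cite[\S\S1.4, 2.1]{Ser} for (c).
\begin{enumerate}[(a)]
\item The integral modular forms are the homogeneous elements of $\cO[E_{4},E_{6}]$. The images $A,B\in\cS$ of $E_{p-1},E_{p+1}$ have $q$-expansions $1$ and $\bar{E}_{2}$. The polynomial $A$ is squarefree and prime to $B$.
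\item The kernel of the $q$-expansion map $\cS\to\F[\![q]\!]$ is $(A-1)$. Hence this map is injective on each $\cS_{\kappa}$, and its image $\cM=\bigoplus_{\alpha}\cM^{\alpha}$ is graded by the weight $\alpha$ modulo $p-1$.
\item $E_{2}$ is a $p$-adic modular form of weight $2$. In particular, for each $n\ge0$ it is congruent modulo $p^{n+1}$ to a modular form of weight $\equiv2\pmod{(p-1)p^{n}}$.
\end{enumerate}

We need a refinement of the usual filtration. Let $\varpi$ run over the prime factors of $A$ in $\cS$, and let $|\varpi|$ be the weight of $\varpi$, so that $\sum|\varpi|=p-1$. If $g\ne0$ is the $q$-expansion of $G\in\cS_{\kappa}$, we put
\begin{align*}
\omega_{\varpi}(g)=\kappa-(p-1)\ord_{\varpi}G .
\end{align*}
This is unchanged when $G$ is multiplied by $A$, so it depends only on $g$. We put $\omega_{\varpi}(0)=-\infty$ and extend $\omega_{\varpi}$ to $\cM$ by taking the maximum over the homogeneous components. The values on distinct nonzero components are incongruent modulo $p-1$. It follows that $-\omega_{\varpi}$ is a valuation, trivial on $\F$:
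\begin{align*}
\omega_{\varpi}(gh)=\omega_{\varpi}(g)+\omega_{\varpi}(h), \quad \omega_{\varpi}(g+h)\le\max\{\omega_{\varpi}(g),\omega_{\varpi}(h)\}.
\end{align*}
By (a) we have $\omega_{\varpi}(\bar{E}_{2})=p+1$. We also define the mean value
\begin{align*}
\omega(g)=\sum_{\varpi}\frac{|\varpi|}{p-1}\,\omega_{\varpi}(g).
\end{align*}
For $g$ and $G$ as above, $\omega(g)$ is the weight of the largest factor of $G$ prime to $A$, so $0\le\omega(g)\le\kappa$. Consequently $\omega\ge0$ on $\cM\setminus\{0\}$, and
\begin{align}
g\mid h \text{ in } \cM,\ h\ne0 \quad\Longrightarrow\quad \omega(g)\le\omega(h). \label{eq:div}
\end{align}

For a quasimodular form $f$, let $f(X)\in K[E_{4},E_{6}][X]$ be the polynomial with $f=f(E_{2})$.

\begin{definition}
Let $f\ne0$ and $n\ge0$. There is a unique integer $j$ such that $p^{j}f(E_{2}+p^{n}Y)$ lies in $\cO[\![q]\!][Y]$ and is not divisible by $p$. We denote its reduction by $[f]_{n}\in\F[\![q]\!][Y]$.
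\end{definition}

Clearly $[fg]_{n}=[f]_{n}[g]_{n}$. Moreover,
\begin{align}
[f]_{n}(0)=\bar{f} \quad \text{if $f$ is integral, $\bar{f}\ne0$ and $[f]_{n}(0)\ne0$}, \label{eq:const}
\end{align}
because these conditions force $j=0$.

\begin{lemma} \label{lem:red}
Let $f\ne0$ have weight $w$.
\begin{enumerate}
\item The coefficient of $Y^{i}$ in $[f]_{n}$ lies in $\cM^{w-2i}$. If $f$ is integral, then $\bar{f}\in\cM^{w}$.
\item For $n\ge1$ we have $\deg\,[f]_{n}\le\ord_{Y=0}[f]_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $R=\cO[E_{4},E_{6},E_{p-1}^{-1}]$. Since $E_{p-1}^{p^{n}}\equiv1\pmod{p^{n+1}}$, fact (c) gives an element $e_{n}\in R$ of weight $2$ with $e_{n}=E_{2}+p^{n+1}u$, where $u\in\cO[\![q]\!]$. With $j$ as in the definition, put
\begin{align}
f^{\sharp}=p^{j}f(e_{n}+p^{n}Y). \label{eq:sharp}
\end{align}
This arises from $p^{j}f(E_{2}+p^{n}Y)$ by the substitution $Y\mapsto Y+pu$, so its $q$-expansion is integral and reduces to $[f]_{n}$. The coefficient of $Y^{i}$ in $f^{\sharp}$ is an element of $R[1/p]$ of weight $w-2i$, and it lies in $R$ by (a). This proves the first assertion. For the second, take $n$ large and use \eqref{eq:const}.

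(2) Let $v_{i}$ be the $p$-adic valuation of the coefficient of $Y^{i}$ in $f(E_{2}+Y)$. The index $t=\ord_{Y=0}[f]_{n-1}$ minimizes $v_{i}+(n-1)i$. Hence $v_{i}+ni>v_{t}+nt$ for $i>t$.
\end{proof}

For integers $0\le r\le k$, we say that a form has \emph{bidegree} $(r,k)$ if it has weight $r+k$ and depth at most $r$.

\begin{proposition} \label{prop:bezout}
Let $f$ and $P$ be nonzero forms of bidegrees $(r,k)$ and $(r',k')$. Suppose that $[P]_{n}=\prod_{i=1}^{d}(Y-\eta_{i})$ with $d\ge1$ and $\eta_{i}\in\cM$, and that $[f]_{n}(\eta_{i})\ne0$ for all $i$. Then
\begin{align*}
\sum_{i=1}^{d}\omega\bigl([f]_{n}(\eta_{i})\bigr)\le rk'+r'k .
\end{align*}
\end{proposition}

\begin{proof}
We use the notation \eqref{eq:sharp}. Note that $R/pR=\cS[A^{-1}]$, and that the $q$-expansion map is injective on each homogeneous part of this ring. Thus $P^{\sharp}\bmod p$ has degree $d$. Its leading coefficient has $q$-expansion $1$, so it is a power of $A$ and hence a unit.

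Let $h$ be a greatest common divisor of $f$ and $P$ in $K[E_{2},E_{4},E_{6}]$, and put $f_{1}=f/h$ and $P_{1}=P/h$. Since $[f]_{n}$ and $[P]_{n}$ have no common root, $[h]_{n}$ has degree $0$. Therefore $h^{\sharp}\bmod p$ divides the leading coefficient of $P^{\sharp}\bmod p$ and is a unit. In particular $\omega([h]_{n})=0$.

The resultant $\Res_{X}(P_{1}(X),f_{1}(X))$ is a nonzero modular form, so it is a power of $p$ times an integral modular form $G$ with $\bar{G}\ne0$. Its weight is $r_{1}k_{1}'+r_{1}'k_{1}$, where $(r_{1},k_{1})$ and $(r_{1}',k_{1}')$ are the bidegrees of $f_{1}$ and $P_{1}$ formed with their exact depths. This weight is at most $rk'+r'k$. Indeed, multiplication by $h$ decreases none of the four numbers. Replacing $(r,k)$ by $(r+1,k-1)$ changes $rk'+r'k$ by $k'-r'\ge0$, and likewise with the two forms interchanged.

Let $\widehat{R}$ be the $p$-adic completion of $R$. It has no $p$-torsion, and $\widehat{R}/p\widehat{R}=\cS[A^{-1}]$ is a domain. By Hensel's lemma \cite[Ch.~III, \S4.3, Thm.~1]{Bou}, we have $P_{1}^{\sharp}=P'P''$ in $\widehat{R}[Y]$, where $P'$ is monic of degree $d$ and $P''\bmod p$ is a unit. Hence
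\begin{align*}
\Res_{Y}(P',f_{1}^{\sharp})\,\Res_{Y}(P'',f_{1}^{\sharp})=\Res_{Y}(P_{1}^{\sharp},f_{1}^{\sharp})=p^{v}G
\end{align*}
for some $v\ge0$. The $q$-expansion of $P'\bmod p$ is $[P]_{n}$, so the reduction of the first factor has $q$-expansion $\prod_{i}[f_{1}]_{n}(\eta_{i})\ne0$. It follows that $p^{v}$ divides the second factor, and then that $\prod_{i}[f_{1}]_{n}(\eta_{i})$ divides $\bar{G}$ in $\cM$. The assertion now follows from \eqref{eq:div} and $\omega([h]_{n})=0$.
\end{proof}

\section{Congruence formulas for the coefficients of a theta quotient} \label{sec:theta}

Our auxiliary forms come from expanding the Jacobi theta function in the parameter of the formal group of the Tate curve. This expansion is essentially the $p$-adic sigma function of Mazur and Tate \cite{MT}; see also \cite{BG}. Its integrality and its behaviour under multiplication by $p$ are basic in their work. We recall what we need and then estimate the coefficients modulo $p$.

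We start from the classical identity (see for example \cite[\S3]{Zag})
\begin{align*}
\vartheta(z) &= (e^{z/2}-e^{-z/2})\prod_{n=1}^{\infty}\frac{(1-q^{n}e^{z})(1-q^{n}e^{-z})}{(1-q^{n})^{2}} \\
&= z\exp\Bigl(\frac{E_{2}}{24}z^{2}+\sum_{k\ge4\text{ even}}\frac{B_{k}}{k\cdot k!}E_{k}z^{k}\Bigr).
\end{align*}
The series $\wp=E_{2}/12-(\log\vartheta)''$ is the Weierstrass function, and $(\wp,\wp'/2)$ parametrizes the curve $y^{2}=x^{3}-E_{4}x/48+E_{6}/864$. Let $T=-2\wp/\wp'=z+\cdots$ be the standard parameter at the origin. The formal group law $F(T_{1},T_{2})$ of this curve is defined over $\cO[E_{4},E_{6}]$ and has logarithm $z(T)$ \cite[Ch.~IV]{Sil}.

Put $v=e^{z}-1$. The product formula shows that $\vartheta\in v+v^{2}\cO[\![q,v]\!]$. Since $d/dz=(1+v)\,d/dv$, we also have $T\in v+v^{2}\cO[\![q,v]\!]$. Hence both $v$ and $\vartheta$ belong to $T+T^{2}\cO[\![q,T]\!]$. We define
\begin{align*}
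\phi(T)=\Bigl(\frac{\vartheta(z(T))}{T}\Bigr)^{12}, \quad \Theta(T_{1},T_{2})=\frac{\phi(F(T_{1},T_{2}))}{\phi(T_{1})\phi(T_{2})}\in\cO[\![q,T_{1},T_{2}]\!].
\end{align*}
Let us call a power series in $T_{1},T_{2}$ \emph{modular} if the coefficient of $T_{1}^{i}T_{2}^{j}$ is a modular form of weight $i+j$ for all $i,j$. The second expression for $\vartheta$ gives
\begin{align}
\Theta(T_{1},T_{2})=\exp\bigl(E_{2}\,z(T_{1})z(T_{2})\bigr)\,\Theta_{0}(T_{1},T_{2}), \label{eq:Theta}
\end{align}
where $\Theta_{0}$ is modular with constant term $1$. So the coefficient of $T_{1}^{i}T_{2}^{j}$ in $\Theta$ is an integral quasimodular form of weight $i+j$ and depth at most $\min\{i,j\}$. For $a,b\ge0$ we put
\begin{align*}
x_{a,b}=x_{b,a}=\text{the coefficient of $T_{1}^{p^{a}}T_{2}^{p^{b}}$ in $\Theta$}.
\end{align*}
For $a\le b$, this form has bidegree $(p^{a},p^{b})$.

\begin{proposition} \label{prop:theta}
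Let $a,b\ge0$ and $Q=p^{a+b}$.
\begin{enumerate}
\item The polynomial $x_{a,b}(E_{2}+QY)$ lies in $\cO[\![q]\!][Y]$, and its reduction is $Y+\bar{x}_{a,b}$.
\item For every $\varpi$ we have $\omega_{\varpi}(\bar{x}_{a,b}-\bar{E}_{2}^{\,Q})\le2(1+1/p)Q$. In particular, $\omega_{\varpi}(\bar{x}_{a,b})=(p+1)Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z=T_{1}^{p^{a}}T_{2}^{p^{b}}$, and let $I_{a,b}$ be the ideal generated by $T_{1}^{p^{a}+1}$ and $T_{2}^{p^{b}+1}$.

(1) Since $z=\log(1+v)$, the series $p^{a}z(T)$ is integral modulo $T^{p^{a}+1}$, with reduction $T^{p^{a}}$. Hence $Q\,z(T_{1})z(T_{2})\equiv Z+pZ'\pmod{I_{a,b}}$, where $Z'$ is integral and has no constant term. By \eqref{eq:Theta}, replacing $E_{2}$ by $E_{2}+QY$ multiplies $\Theta$ by
\begin{align*}
\exp\bigl(YQ\,z(T_{1})z(T_{2})\bigr)\equiv(1+YZ)\exp(pYZ') \pmod{I_{a,b}}.
\end{align*}
The last factor is integral and congruent to $1$ modulo $p$. The assertion follows by taking the coefficient of $Z$.

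(2) Fix $\varpi$. We say that $\sum\gamma_{ij}T_{1}^{i}T_{2}^{j}\in\cM[\![T_{1},T_{2}]\!]$ has \emph{slopes} $(\alpha,\beta)$ if $\omega_{\varpi}(\gamma_{ij})\le\alpha i+\beta j$ for all $i,j$. These series form a ring. The series $T_{1}+\sum_{i\ge2}v_{i}T_{1}^{i}$ with $\omega_{\varpi}(v_{i})\le\alpha(i-1)$ form a group under composition, which acts on this ring by substitution for $T_{1}$. This is because the formulas for composition and inversion have integer coefficients and are isobaric when $v_{i}$ is given the weight $i-1$.

Over $\cS$, multiplication by $p$ in the formal group has the form $[p](T)=V(T^{p})$, where $V(T)=\sum_{i\ge1}v_{i}T^{i}$ and $v_{i}\in\cS_{pi-1}$. In the parameter $v$ it is $(1+v)^{p}-1=v^{p}$, so $v_{1}$ has $q$-expansion $1$ and equals $A$. Over the fraction field of $\cS/(\varpi)$ the formal group therefore has height at least $2$, so that $\varpi\mid v_{i}$ for $i<p$ \cite[Prop.~IV.7.2]{Sil}. We now pass to $q$-expansions. We have $\omega_{\varpi}(v_{i})\le p(i-1)$ for $i<p$ and $\omega_{\varpi}(v_{i})\le pi-1$ for $i\ge p$, whence
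\begin{align}
v_{1}=1, \quad \omega_{\varpi}(v_{i})\le(p+1)(i-1) \quad (i\ge2). \label{eq:V}
\end{align}

By \eqref{eq:Theta}, the integral series $\Theta([p](T_{1}),T_{2})/\Theta(T_{1},T_{2})^{p}$ is modular, since the exponential factors cancel. Its reduction is a quotient of two series in $T_{1}^{p}$ and $T_{2}$. We may thus write it as $C(T_{1}^{p},T_{2})$, where $C$ has constant term $1$ and slopes $(p,1)$. Let $\Psi^{(p)}$ denote the series obtained from $\Psi$ by raising its coefficients to the $p$-th power. Then
\begin{align}
\bar{\Theta}(V(T_{1}),T_{2})=\bar{\Theta}^{(p)}(T_{1},T_{2}^{p})\,C(T_{1},T_{2}). \label{eq:feq}
\end{align}

Put $\lambda=1+1/p$. We prove by induction on $a+b$ that
\begin{align}
\bar{\Theta}\equiv\Psi_{a,b}+\bar{E}_{2}^{\,Q}Z \pmod{I_{a,b}} \label{eq:claim}
\end{align}
for some $\Psi_{a,b}$ with slopes $(\lambda p^{b},\lambda p^{a})$. There are no modular forms of weight $1$ or $2$, so \eqref{eq:Theta} allows us to take $\Psi_{0,0}=1$. If $a+b>0$, we may assume by symmetry that $b\ge1$. The case $(a,b-1)$ and \eqref{eq:feq} give
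\begin{align*}
\bar{\Theta}(V(T_{1}),T_{2})\equiv\Psi_{a,b-1}^{(p)}(T_{1},T_{2}^{p})\,C(T_{1},T_{2})+\bar{E}_{2}^{\,Q}Z \pmod{I_{a,b}}.
\end{align*}
The coefficient of $T_{1}^{i}T_{2}^{pj}$ in $\Psi_{a,b-1}^{(p)}(T_{1},T_{2}^{p})$ satisfies $\omega_{\varpi}\le p(\lambda p^{b-1}i+\lambda p^{a}j)$. So this series has slopes $(\lambda p^{b},\lambda p^{a})$, and so does $C$. Now substitute $V^{-1}(T_{1})$ for $T_{1}$. By \eqref{eq:V} and $p+1\le\lambda p^{b}$, this preserves the slopes. It also preserves $I_{a,b}$ and fixes $Z$ modulo $I_{a,b}$. This proves \eqref{eq:claim}.

Taking the coefficient of $Z$ in \eqref{eq:claim} gives the required bound $2\lambda Q$. The last assertion holds because $\omega_{\varpi}(\bar{E}_{2}^{\,Q})=(p+1)Q>2\lambda Q$.
\end{proof}

\section{Vanishing orders of integral quasimodular forms modulo $p$} \label{sec:orders}

We apply Proposition \ref{prop:bezout} twice. The first application bounds the order and the degree of $[f]_{n}$, and the second bounds its coefficients.

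\begin{lemma} \label{lem:mult}
Let $f\ne0$ have bidegree $(r,k)$, and let $a,b\ge0$ with $n=a+b\ge1$. Then
\begin{align*}
(p+1)p^{n}\ord_{Y=0}[f]_{n}\le p^{a}k+p^{b}r .
\end{align*}
\end{lemma}

\begin{proof}
Since $r\le k$, it suffices to treat the case $a\le b$. Let $h$ be a monomial in $E_{4},E_{6}$ of weight $p^{a}+p^{b}$, and put $P=x_{a,b}+\xi h$ with $\xi\in\cO$. By Proposition~\ref{prop:theta}, we have $[P]_{n}=Y-\eta$ with $\eta=-\bar{x}_{a,b}-\bar{\xi}\bar{h}$. As $\omega_{\varpi}(\bar{h})\le2p^{n}$, we have $\omega(\eta)=(p+1)p^{n}$. Since $\F$ is infinite, we can choose $\xi$ with $[f]_{n}(\eta)\ne0$. This element is divisible by $\eta^{t}$, where $t=\ord_{Y=0}[f]_{n}$. Now apply \eqref{eq:div} and Proposition \ref{prop:bezout}.
\end{proof}

\begin{proposition} \label{prop:structure}
Let $f$ be an integral form of bidegree $(r,k)$ with $r\ge1$ and $\bar{f}\ne0$. Let $0\le a\le b$ and $n=a+b\ge2$, and put
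\begin{align*}
Q=p^{n}, \quad \rho=r/p^{a}, \quad \sigma=k/p^{b}.
\end{align*}
Assume that $\rho+\sigma<p+1$, and let $s$ be an integer such that
\begin{align}
s\ge r, \quad\text{or}\quad a\ge1 \text{ and } s+1\ge\min\{\rho,\sigma\}+\frac{\max\{\rho,\sigma\}}{p}. \label{eq:s}
\end{align}
Then there are an even integer $W\le(1+2/p)(\rho+\sigma)Q$, elements $G_{i}\in\cS_{W-2Qi}$ and a unit $H$ of $\F[\![q]\!]$ such that, as $q$-expansions,
\begin{align*}
\bar{f}=H\sum_{i=0}^{s}G_{i}\bar{E}_{2}^{\,Qi}.
\end{align*}
\end{proposition}

\begin{proof}
Since $p^{a}k+p^{b}r=(\rho+\sigma)Q<(p+1)Q$, Lemma \ref{lem:mult} and \eqref{eq:const} give $[f]_{n}(0)=\bar{f}$. We also have $\deg\,[f]_{n}\le s$. This is trivial if $s\ge r$. Otherwise we apply Lemma~\ref{lem:mult} to $(a-1,b)$ and to $(a,b-1)$, and Lemma \ref{lem:red}~(2) gives
\begin{align*}
\deg\,[f]_{n}\le\frac{\min\{p\rho+\sigma,\ \rho+p\sigma\}}{p+1}<s+1 .
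\end{align*}
Put $x=x_{a,b}$, $g=\bar{x}-\bar{E}_{2}^{\,Q}$ and $\mu=2(1+1/p)Q$, so that $\omega_{\varpi}(g)\le\mu$. We write
\begin{align}
[f]_{n}=\sum_{i=0}^{s}\psi_{i}\,(Y+\bar{x})^{i}=\sum_{i=0}^{s}\varphi_{i}\,(Y+\bar{E}_{2}^{\,Q})^{i} \label{eq:taylor}
\end{align}
and put $D_{\varpi}=\max_{i}(\omega_{\varpi}(\psi_{i})+\mu i)$.

To estimate $D_{\varpi}$, consider the following form $y$ of bidegree $(r',k')$:
\begin{align*}
y&=x_{a-1,b}\,x_{a,b-1}, & (r',k')&=(p^{a}+p^{a-1},\,p^{b}+p^{b-1}) && \text{if } a\ge1, \\
y&=E_{p+1}^{\,p^{b-1}}x_{0,b-1}, & (r',k')&=(1,\,p^{b}+2p^{b-1}) && \text{if } a=0.
\end{align*}
By Proposition \ref{prop:theta}~(1) with $pY$ in place of $Y$, the polynomial $y(E_{2}+QY)$ is integral and reduces to the constant $\bar{y}$. By Proposition \ref{prop:theta}~(2), we have $\omega_{\varpi}(\bar{y})=\mu$ for every $\varpi$. For $\xi\in\cO$, the form
\begin{align*}
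P=E_{p-1}^{\,r'+k'-p^{a}-p^{b}}x^{p-1}-(\xi y)^{p-1}
\end{align*}
has bidegree $((p-1)r',(p-1)k')$, and
\begin{align*}
[P]_{n}=\prod_{\zeta\in\F_{p}^{\times}}(Y-\eta_{\zeta}), \quad \eta_{\zeta}=-\bar{x}+\zeta\bar{\xi}\bar{y}.
\end{align*}
We have $[f]_{n}(\eta_{\zeta})=\sum_{i}\psi_{i}\bar{y}^{i}(\zeta\bar{\xi})^{i}$. A nonzero polynomial over the residue field of the valuation $-\omega_{\varpi}$ has only finitely many roots in $\F$. Hence we can choose $\xi$ such that $\omega_{\varpi}([f]_{n}(\eta_{\zeta}))=D_{\varpi}$ for all $\zeta$ and $\varpi$. Proposition \ref{prop:bezout}, divided by $p-1$, then yields
\begin{align}
\sum_{\varpi}\frac{|\varpi|}{p-1}D_{\varpi}\le rk'+r'k\le\Bigl(1+\frac{2}{p}\Bigr)(\rho+\sigma)Q. \label{eq:mean}
\end{align}

Since $\varphi_{i}=\sum_{j\ge i}\binom{j}{i}\psi_{j}g^{j-i}$ and $2Q\le\mu$, we have $\omega_{\varpi}(\varphi_{i})+2Qi\le D_{\varpi}$. Lemma~\ref{lem:red}~(1) and $Q\equiv1\pmod{p-1}$ show that $\varphi_{i}\in\cM^{r+k-2Qi}$. So for a suitable large even $\kappa$, each $\varphi_{i}$ is the $q$-expansion of some $\Phi_{i}\in\cS_{\kappa-2Qi}$. Put
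\begin{align*}
e_{\varpi}=\min_{i}\ord_{\varpi}\Phi_{i}, \quad H=\prod_{\varpi}\varpi^{e_{\varpi}}, \quad G_{i}=\Phi_{i}/H, \quad W=\kappa-\sum_{\varpi}|\varpi|e_{\varpi}.
\end{align*}
Then $\kappa-(p-1)e_{\varpi}=\max_{i}(\omega_{\varpi}(\varphi_{i})+2Qi)\le D_{\varpi}$, so $W$ is at most the left-hand side of \eqref{eq:mean}. The $q$-expansion of $H$ is a unit because $H$ divides a power of $A$. Putting $Y=0$ in \eqref{eq:taylor} completes the proof.
\end{proof}

For a power $Q$ of $p$, let $U_{Q}(\sum a_{i}q^{i})=\sum a_{Qi}q^{i}$. The next lemma is a form of the known fact that $U_{p}$ lowers the weight modulo $p$ (cf.\ \cite[\S2.2]{Ser}).

\begin{lemma} \label{lem:U}
For even $\ell$, the operator $U_{Q}$ maps the $q$-expansions of $\cS_{Q\ell+2}$ to $q$-expansions of $\cS_{\ell+2}$.
\end{lemma}

\begin{proof}
We may assume that $\ell\ge0$. Let $G$ be a monomial in $E_{4},E_{6}$ of weight $Q\ell+2$, and put $d=\dim M_{\ell+2}$. Choose $G'\in M_{\ell+2}\cap\Z[\![q]\!]$ with $U_{Q}G-G'=O(q^{d})$, and suppose that the reduction of this difference has finite order $i$. Since $i\ge d$, the dimension formula shows that $12i-\ell$ is the weight of a monomial $h$ in $E_{4},E_{6}$. The series $g=h\Delta^{-i}=q^{-i}+\cdots$ has weight $-\ell$ and integer coefficients, and the constant term of $g\,(U_{Q}G-G')$ is not divisible by $p$.

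On the other hand, weakly holomorphic modular forms of weight $2$, such as $gG'$ and $g^{Q}G$, have constant term $0$. The constant term of $g\,U_{Q}G$ equals that of $g(q^{Q})G$, and $g(q^{Q})\equiv g^{Q}\pmod{p}$. This is a contradiction.
\end{proof}

Let $\mathcal{V}_{p}(\ell,s)\subset\F[\![q]\!]$ be the $\F$-span of the reductions of the monomials in $E_{2},E_{4},E_{6}$ of weight $\ell$ and depth at most $s$. It is zero if $\ell<0$.

\begin{corollary} \label{cor:descent}
Under the assumptions of Proposition \ref{prop:structure}, put $N=\nu(\bar{f})$. Let $\ell$ be an even integer and $m$ an integer such that
\begin{align}
m>\frac{N}{Q}, \quad \Bigl(1+\frac{2}{p}\Bigr)(\rho+\sigma)+12\Bigl(m-\frac{N}{Q}\Bigr)+\frac{2}{Q}\le\ell+10. \label{eq:crit}
\end{align}
Then $\mathcal{V}_{p}(\ell,s)$ contains an element of order exactly $m-1$.
\end{corollary}

\begin{proof}
Put $j=mQ-N\ge1$. By \eqref{eq:crit}, the even integer $Q(\ell+10)+2-W-12j$ is at least $4$, so it is the weight of a monomial $h$ in $E_{4},E_{6}$. The series $\bar{h}\bar{\Delta}^{j}\bar{f}/H$ has order $mQ$. Since $\bar{E}_{2}^{\,Q}=\bar{E}_{2}(q^{Q})$, its image under $U_{Q}$ is
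\begin{align*}
\sum_{i=0}^{s}\bar{E}_{2}^{\,i}\;U_{Q}(\bar{h}\bar{\Delta}^{j}G_{i}),
\end{align*}
and this has order $m$. Here $\bar{h}\bar{\Delta}^{j}G_{i}$ has weight $Q(\ell+10-2i)+2$ and no constant term. By Lemma \ref{lem:U}, its image under $U_{Q}$ comes from $\cS_{\ell+12-2i}$. Having no constant term, it comes from $\Delta\cdot\cS_{\ell-2i}$. Dividing the sum by $\bar{\Delta}$ gives the required element.
\end{proof}

\begin{example}
Let $f\in\mathbb{Q}[\![q]\!]$ be a normalized extremal form of maximal depth $r=k=w/2$, so that $N=w^{2}/48+O(w)$. Take $a=b=m=1$, $s=r$ and $\ell=-2$. For $\kappa=w/p$ bounded and $w\to\infty$, condition \eqref{eq:crit} becomes $\kappa^{2}<48$ and $\kappa+12-\kappa^{2}/4\le8$, up to errors that tend to $0$. Since $\mathcal{V}_{p}(-2,s)=0$, every prime with $6.5\le w/p\le6.9$ occurs in the denominators of $f$ once $w$ is large.
\end{example}

\section{Proof of the main theorem} \label{sec:proof}

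We first record an estimate for the dimension. For even $\kappa\ge-8$, the number $12\dim M_{\kappa}-(\kappa+5)$ equals $7,-7,3,1,-1,-3$ according as $\kappa\equiv0,2,4,6,8,10\pmod{12}$. Any sum of consecutive terms of this periodic sequence has absolute value at most $7$. Therefore
\begin{align}
\Bigl|\delta(w,r)-\frac{(r+1)(w-r+5)}{12}\Bigr|\le\frac{7}{12} \quad (w \text{ even},\ w-2r\ge-8). \label{eq:dim}
\end{align}
The next lemma is all that we need to know about the vanishing orders in the small spaces.

\begin{lemma} \label{lem:gap}
Let $\ell\ge-2$ be even, let $s\ge0$, and put $L=\ell+12$. There is an integer $m$ with $1\le m\le\delta(\ell,s)+1\le L^{2}$ such that $\mathcal{V}_{p}(\ell,s)$ has no element of order $m-1$, for all but $O(L^{4})$ primes $p\ge5$. The implied constant is absolute and effective.
\end{lemma}

\begin{proof}
Put $d=\delta(\ell,s)\le(\ell/2+1)(\ell/12+1)$. Let $\mathbf{c}_{i}\in\Z^{d}$ be the vector of the coefficients of $q^{i}$ in the $d$ monomials of weight $\ell$ and depth at most $s$. Let $m\le d+1$ be minimal such that $\mathbf{c}_{0},\dots,\mathbf{c}_{m-1}$ are linearly dependent. Let $\gamma$ be a nonzero maximal minor of $(\mathbf{c}_{0},\dots,\mathbf{c}_{m-2})$, with $\gamma=1$ if $m=1$. By Cramer's rule, $\gamma\mathbf{c}_{m-1}$ is an integral linear combination of $\mathbf{c}_{0},\dots,\mathbf{c}_{m-2}$. So the order $m-1$ does not occur if $p\nmid\gamma$. Cauchy's estimate on $|q|=1/2$ bounds the entries of $\mathbf{c}_{i}$ by $2^{i}e^{O(L)}$. Hence $\log|\gamma|=O(d^{2}+dL)=O(L^{4})$, and $\gamma$ has $O(L^{4})$ prime factors.
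\end{proof}

We also use Ingham's theorem \cite{Ing}. It implies that, for $x$ larger than an effective constant, the interval $(x,x+x^{3/4}]$ contains at least $x^{3/4}/(2\log x)$ primes.

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:sharp}~(1)]
It suffices to prove the latter. We may assume that $\varepsilon<1/42$ and $r\le w/2$. Below, $w$ is assumed to be larger than an effective bound depending only on $\varepsilon$. Put $k=w-r\ge w/2$. The form $f$ lies in $\mathbb{Q}[E_{2},E_{4},E_{6}]$ and has bidegree $(r,k)$. By \eqref{eq:hyp} and \eqref{eq:dim},
\begin{align}
N\ge\frac{(r+1)k}{12}-\Bigl(\frac{1}{42}-\varepsilon\Bigr)w. \label{eq:N}
\end{align}
We shall choose integers $0\le a\le b$, $s\ge0$ and an even $\ell\ge-2$. Given these, we take $L$ and $m$ from Lemma \ref{lem:gap} and put
\begin{align*}
n=a+b, \quad p_{0}=(N/m)^{1/n}.
\end{align*}
The choice will have the following properties, where $c_{0}>0$ is absolute and $\eta>0$ depends only on $\varepsilon$.
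\begin{enumerate}[(i)]
\item $2\le n\le297$, $p_{0}\ge w^{c_{0}}$ and $L\le p_{0}^{1/10}$.
\item For every prime $p>p_{0}$, the numbers $\rho=r/p^{a}$ and $\sigma=k/p^{b}$ satisfy \eqref{eq:s} and $\rho+\sigma\le\ell+10-\eta$.
\end{enumerate}

Let us first deduce the theorem from (i) and (ii). Let $p$ be a prime with $p_{0}<p\le p_{0}+p_{0}^{3/4}$, and put $Q=p^{n}$. Then $\rho+\sigma<L\le p^{1/10}$ and
\begin{align*}
0<m-\frac{N}{Q}=m\Bigl(1-\frac{p_{0}^{n}}{p^{n}}\Bigr)\le L^{2}n\,p_{0}^{-1/4}\le297\,p_{0}^{-1/20}.
\end{align*}
Hence \eqref{eq:crit} holds. If $f$ is $p$-integral, then $\nu(\bar{f})=N$, and Corollary \ref{cor:descent} shows that $p$ is one of the $O(L^{4})=O(p_{0}^{2/5})$ exceptional primes of Lemma \ref{lem:gap}. By Ingham's theorem, there remain at least $p_{0}^{1/2}$ primes $p>p_{0}$ at which $f$ is not integral. So we can take $c=c_{0}/2$.

\textbf{Case of $r\le k^{1/25}$.} We take
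\begin{align*}
(a,b)=(0,2), \quad s=r, \quad \ell=\max\{-2,\,2r-8\}.
\end{align*}
Put $\sigma_{0}=\ell+10-r=\max\{8-r,\,r+2\}$ and $\beta=m/\sigma_{0}$. We claim that
\begin{align}
\beta\le\frac{r+1}{12}-\frac{1}{42}. \label{eq:beta}
\end{align}
For $r=1,2,3$ we have $\ell=-2$ and $m=1$, so $\beta=1/7,1/6,1/5$ respectively and \eqref{eq:beta} holds. For $r\ge4$, \eqref{eq:dim} gives
\begin{align*}
m\le\frac{(r+1)(r-3)+19}{12}\le\frac{r(r+2)}{12},
\end{align*}
so that $\beta\le r/12$. This proves \eqref{eq:beta}.

Since $w/k\le1+k^{-24/25}$, \eqref{eq:N} and \eqref{eq:beta} give $N/k\ge\beta+\varepsilon/2$. We also have $\beta+\varepsilon/2\le(r+1)/12\le\sigma_{0}/12$. Thus for $p>p_{0}$,
\begin{align*}
\sigma<\frac{km}{N}\le\frac{\sigma_{0}\beta}{\beta+\varepsilon/2}=\sigma_{0}-\frac{\sigma_{0}\,\varepsilon/2}{\beta+\varepsilon/2}\le\sigma_{0}-6\varepsilon .
\end{align*}
As $\rho=r=s$, this is (ii) with $\eta=6\varepsilon$. Finally, $\sigma_{0}\le L\le10k^{1/25}$ and $p_{0}^{2}=N/m\ge k/\sigma_{0}\ge k^{24/25}/10$. This gives (i), because $1/25<12/250$.

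\textbf{Case of $r>k^{1/25}$.} Put $\alpha=\log(k/12)/\log(r/12)$, so that $1\le\alpha\le26$. By Dirichlet's approximation theorem, there are integers $a,b$ with
\begin{align*}
1\le a\le11, \quad |a\alpha-b|<1/11 .
\end{align*}
They satisfy $a\le b\le286$. Put $x=\min\{(r/12)^{1/a},(k/12)^{1/b}\}$. One of the numbers $r/x^{a}$ and $k/x^{b}$ is equal to $12$, and we call the other one $t\ge12$. If $r/x^{a}=12$, then $t=12x^{a\alpha-b}$. If $k/x^{b}=12$, then $t=12x^{(b-a\alpha)/\alpha}$. In both cases
\begin{align*}
12\le t\le12x^{1/11}, \quad x\ge(r/12)^{1/286}.
\end{align*}
We take $s=11$, and let $\ell$ be the even integer with $t+2\le\ell<t+4$. Since $\ell\ge14$, \eqref{eq:dim} shows that $\delta(\ell,11)=\ell-6$. Hence $m\le\ell-5<t-1$.

On the other hand, $rk/12=tx^{n}$, $w\le2k$ and $r\ge12x\ge2t$. So \eqref{eq:N} gives
\begin{align*}
N\ge\frac{rk}{12}-\frac{k}{21}\ge tx^{n}\Bigl(1-\frac{1}{r}\Bigr)\ge\Bigl(t-\frac{1}{2}\Bigr)x^{n}.
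\end{align*}
It follows that $(x/p_{0})^{n}=mx^{n}/N\le1-1/(2t)$, and therefore
\begin{align*}
x/p_{0}\le1-1/(2nt).
\end{align*}
In particular $p_{0}>x$. Together with $L<t+16\le28x^{1/11}$, this gives (i).

Now let $p>p_{0}$. Since $a,b\ge1$, the numbers $\rho$ and $\sigma$ are at most $1-1/(2nt)$ times $r/x^{a}$ and $k/x^{b}$, respectively. Consequently
\begin{align*}
\rho+\sigma&\le12+t-\frac{1}{2n}\le\ell+10-\frac{1}{594}, \\
\min\{\rho,\sigma\}+\frac{\max\{\rho,\sigma\}}{p}&\le12-\frac{6}{nt}+\frac{t}{x}\le12,
\end{align*}
where the last step uses $t^{2}\le144x^{2/11}$. This is (ii), and the proof is complete.
\end{proof}

\section{Optimality of the constant $1/42$} \label{sec:opt}

Let $j(\tau)=E_{4}^{3}/\Delta$, and let $u\in q\Z[\![q]\!]$ be the solution of $u(1-432u)=1/j(\tau)$. Nakaya's hypergeometric formula \cite[Prop.~2]{Nak}, combined with the quadratic transformation as in \cite[\S5]{Nak}, reads
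\begin{align*}
G_{6n}^{(1)}=j(\tau)^{-n}E_{4}^{(6n-1)/4}\;{}_{2}F_{1}\Bigl(n+\frac{1}{6},n+\frac{5}{6};n+1;432u\Bigr) \quad (n\ge1),
\end{align*}
and we have $E_{4}^{1/4}\in1+q\Z[\![q]\!]$ \cite[Rem.~2]{Nak}. The coefficient of $u^{i}$ in the hypergeometric factor is
\begin{align*}
h_{i}=\frac{12^{i}}{i!}\prod_{x=n}^{n+i-1}\frac{(6x+1)(6x+5)}{x+1}.
\end{align*}
Thus $G_{6n}^{(1)}=q^{n}+\cdots$ is $p$-integral if all $h_{i}$ are. We test this by the usual counting of multiples of prime powers.

\begin{lemma} \label{lem:local}
The following statements hold.
\begin{enumerate}
\item If $p\in\{2,3\}$ and $n$ is a power of $p$, then $G_{6n}^{(1)}$ is $p$-integral.
\item For every prime $p\ge5$ and every integer $N\ge1$, there is an integer $n$ with $5N/6\le n\le N$ such that $G_{6n}^{(1)}$ is $p$-integral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s_{p}$ denote the sum of the digits in base $p$. Since $\ord_{p}12=2/(p-1)$ and $s_{p}(n)=1$, Legendre's formula gives
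\begin{align*}
(p-1)\ord_{p}h_{i}=s_{p}(n+i)+s_{p}(i)-s_{p}(n)\ge0 .
\end{align*}

(2) Let $Q$ run over $p,p^{2},\dots$, and let $n_{Q}$ be the least nonnegative residue of $n$ modulo $Q$. The roots of $6x+1$ and $6x+5$ modulo $Q$ are $\lfloor Q/6\rfloor$ and $\lfloor5Q/6\rfloor$, in some order. Suppose that
\begin{align}
n_{Q}\le5Q/6 \quad\text{for all } Q. \label{eq:res}
\end{align}
Among $x=n,\dots,n+i-1$, the class $\lfloor5Q/6\rfloor$ then occurs at least as often as the class $Q-1$, and the class $\lfloor Q/6\rfloor$ occurs at least $\lfloor i/Q\rfloor$ times. Summing over $Q$, we find $\ord_{p}h_{i}\ge0$.

If $N$ satisfies \eqref{eq:res}, we take $n=N$. Otherwise let $Q$ be the largest power with $N_{Q}>5Q/6$, and put $n=N-N_{Q}+\lfloor5Q/6\rfloor$. Modulo higher powers of $p$, the residue of $n$ is smaller than that of $N$. Modulo $Q$ and lower powers, $n$ is a root of $6x+1$ or of $6x+5$. So $n$ satisfies \eqref{eq:res}. Since $\lfloor5Q/6\rfloor\ge5(Q-1)/6\ge5N_{Q}/6$, we have $0\le N-n\le N_{Q}/6\le N/6$.
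\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}~(2)]
Since $\log2/\log3$ is irrational, there are infinitely many powers $N$ of $2$ for which the interval $[5N/6,N]$ contains a power of $3$. Fix such an $N$ and put $w=6\lfloor7N/6\rfloor$. By Lemma \ref{lem:local}, for every prime $p$ there is an $n\in[5N/6,N]$ such that $G_{6n}^{(1)}$ is $p$-integral. The weight $12N-6n$ of $G_{6n}^{(1)}\Delta^{N-n}$ is a multiple of $6$ not exceeding $7N$. Multiplying by a power of $E_{6}$, we obtain a $p$-integral form $f_{p}=q^{N}+\cdots\in QM_{w}^{(1)}$.

The least common denominator $d_{p}$ of the coefficients of $f_{p}$ is prime to $p$. Hence there are integers $c_{p}$, almost all zero, with $\sum c_{p}d_{p}=1$. The form $\sum c_{p}d_{p}f_{p}=q^{N}+\cdots$ lies in $QM_{w}^{(1)}\cap\Z[\![q]\!]$. Finally, $N\ge w/7$ and $\delta(w,1)=w/6+1$.
\end{proof}

\section{Further directions} \label{sec:further}

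By \cite{KaKa} and \cite{Nak}, there are exactly 25 normalized extremal forms of depth $1\le r\le4$ with integral Fourier coefficients, and Pellarin \cite{Pel} found no candidate of higher depth. We have not been able to settle the following question.

\begin{question}
Is $\mathcal{E}_{r}$ empty for every $r\ge5$?
\end{question}

Theorem \ref{thm:main} reduces it to finitely many pairs $(w,r)$, but the bound $w_{0}$ given by our proof is far too large for these to be checked.

Theorem \ref{thm:sharp} also suggests an integral analogue of the extremal problem. Let $\nu_{\Z}(r,w)$ be the largest vanishing order of a normalized element of $QM_{w}^{(r)}\cap\Z[\![q]\!]$. We have shown that $\limsup_{w\to\infty}\nu_{\Z}(1,w)/w=1/7$.

\begin{question}
What is $\limsup_{w\to\infty}\nu_{\Z}(r,w)/w$ for a fixed depth $r\ge2$?
\end{question}

\end{document}
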